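\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BB}{{\cal B}}
\newcommand{\DD}{{\cal D}}
\newcommand{\TT}{{\cal T}}
\newcommand{\RR}{{\cal R}}
\newcommand{\pl}{\partial}
\newcommand{\dt}{\delta}
\newcommand{\lb}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\br}{{\bf r}}
\newcommand{\bv}{{\bf v}}
\newcommand{\be}{{\bf e}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newcommand{\proof}{\medskip\noindent{\it Proof:\/} }
\newcommand{\remark}{\medskip\noindent\underline{\it Remark:\/} }
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.} }

\newtheorem{theorem}{Theorem}[section]
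\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{PDE's for the real Gaussian ensemble with external source and the real Pearcey distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\bigbreak

A Gaussian Hermitian matrix, shifted by a source with two opposite eigenvalues, has a spectrum which splits in two as the source grows. Br\'ezin and Hikami \cite{BH} found that, at the moment of splitting, the local statistics are given by a kernel made of Pearcey integrals; see also \cite{TW2,BK2}. Adler and van Moerbeke \cite{AvM2} then showed that the gap probabilities satisfy PDE's, both at finite size and in the limit. For matrices, all these results start from the Harish-Chandra--Itzykson--Zuber formula, which turns probabilities into determinants.

Real symmetric matrices have their own cusp statistics. Cipolloni, Erd\H os, Kr\"uger and Schr\"oder \cite{CEKS} proved that these are universal among Wigner-type matrices, and pointed out that the limit is not known explicitly. The obstacle is that the integral over the orthogonal group has no determinantal formula. Exact results are available without a source \cite{TW1,AvM1}, for sources of rank one \cite{Mo,Wang}, for sources of finite rank at the soft edge \cite{BV}, and for averages of characteristic polynomials with no gap imposed \cite{Des}. To our knowledge, no differential equation was known for a gap probability at the real cusp.

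This paper shows that the real ensemble is governed by the Hermitian one, through {\em linear} differential equations. Let $n=2k$, and let $M$ be a real symmetric $n\times n$ matrix with density
\begin{equation}\label{model}
\frac1{Z_n}e^{-\frac\dt4\Tr(M-A)^2}dM,\qquad
A=\diag(\underbrace{a,\dots,a}_k,\underbrace{-a,\dots,-a}_k),
\end{equation}
where
$$
\dt=n^{-1/2},\qquad a^2=(1+\dt t)\,\dt^{-3}.
$$
For finite $n$ this is only a choice of units. Letting $n\to\infty$ with $t$ fixed gives the cusp limit, and (\ref{model}) is, up to scale, the reference ensemble of \cite{CEKS}. Given an even number of points $x_1<\dots<x_m$ and $0<\xi\le1$, set
$$
E=\bigcup_{i=1}^{m/2}[x_{2i-1},x_{2i}],\quad g=1-\xi\chi_E,\quad
\sg(z)=\prod_1^m(z-x_j),\quad \pl_j=\frac{\pl}{\pl x_j},
$$
and consider, in terms of the eigenvalues $\lb_i$ of $M$,
\begin{equation}
F_n(t;x_1,\dots,x_m):=\BE\prod_1^ng(\lb_i).
\end{equation}
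This is the generating function of the number of eigenvalues in $E$. For $\xi=1$ it is the gap probability.

The coefficients of our equations come from the Hermitian ensemble $e^{-\frac\dt2\Tr(M-A)^2}dM$ with the same source. Let $K_n(x,y)$ be its correlation kernel, taken polynomial in $x$, and let $p$ be its average characteristic polynomial, normalized as in (\ref{pint}). Then \cite{BK1}
\begin{equation}\label{K}
K(x,y):=\xi(2-\xi)K_n(x,y)=\frac{\bq(y)^\top\bp(x)}{x-y},\qquad
\bp=(p,\;p',\;p''-\dt zp')^\top,
\end{equation}
for an entire vector function $\bq$. With $K$ acting on $L^2(E)$, define
\begin{equation}\label{PQ}
\bP=(I-K)^{-1}\bp,\quad \bQ=(I-K^\top)^{-1}\bq,\quad
\Gamma_l=\int_Ey^{l-1}\bP(y)\bq(y)^\top dy .
\end{equation}
The functions $\bP=(P_0,P_1,P_2)^\top$ and $\bQ$ extend to entire functions. We call
$$
x_i,\quad (x_i-x_j)^{-1},\quad\mbox{and the entries of}\quad \bP(x_i),\ \bQ(x_i),\ \Gamma_l
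$$
the {\em Hermitian variables}.

The {\bf first question} is whether $F_n$ satisfies differential equations whose size does not grow with $n$. It does.

\begin{theorem}\label{T1}
There is an integer $R$, depending on $m$ only, with the following property. For all $n\ge R$, all $t,\xi$ and each $j$, the function $F_n$ satisfies a \underline{linear} equation
\begin{equation}\label{ode}
\sum_{l=0}^RC_l\,\pl_j^{\,l}F_n=0 .
\end{equation}
The $C_l$ do not all vanish identically. They are polynomials of degree at most $R$ in the Hermitian variables, involving only $\Gamma_1,\dots,\Gamma_R$, with numerical coefficients independent of the endpoints.
\end{theorem}

The {\bf second question} concerns the limit $n\to\infty$. The Hermitian variables converge to the {\em Pearcey variables}. These are given by (\ref{K}) and (\ref{PQ}) with
$$
\bp=(p,p',p'')^\top,\qquad \bq=\xi(2-\xi)\,(q''-tq,\,-q',\,q)^\top,
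$$
where, with $\omega_0=e^{i\pi/4}$,
$$
p(x)=\frac1{2\pi}\int_\BR e^{-\frac{u^4}4-\frac{tu^2}2-iux}du,\quad
q(y)=\frac2\pi\,{\rm Im}\Bigl[\omega_0\int_0^\infty e^{-\frac{u^4}4-\frac{itu^2}2}\sinh(\omega_0uy)\,du\Bigr].
$$
By a {\em real Pearcey distribution} we mean a weak-$*$ limit $F$, in $L^\infty(dt\,dx)$, of a subsequence of $F_n$. Such limits exist, since $0\le F_n\le1$, and the next theorem holds for each of them.

Let $E=[x_1,x_2]$ and $\BB_l=x_1^{l+1}\pl_1+x_2^{l+1}\pl_2$. Form the following derivatives of $F$:
\begin{equation}\label{f}
\begin{aligned}
\gamma_1&=-2\BB_{-1}F,\\
\beta_1&=2\bigl(\BB_{-1}^2-\pl_t\bigr)F,\\
\alpha_1&=\tfrac43\bigl(t-\BB_{-1}^2+3\pl_t\bigr)\BB_{-1}F,\\
\gamma_2&=\bigl(\tfrac23\BB_{-1}^4-4\BB_{-1}^2\pl_t+2\pl_t^2-\tfrac23t\BB_{-1}^2+t\pl_t-\tfrac12\BB_0\bigr)F .
\end{aligned}
\end{equation}
With $\be=(1,0,0)$, let
\begin{equation}\label{vb}
\begin{aligned}
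\bv&=(\alpha_1,\beta_1,\gamma_1)-F\be\Gamma_1,\\
b&=\gamma_2-\bigl(\bv\Gamma_1+F\be\Gamma_2+(x_1+x_2)\bv\bigr)(0,0,1)^\top,\\
G(z)&=z\,\bv\bP(z)+bP_2(z),\\
\Theta&=P_0(x_1)P_1(x_2)-P_1(x_1)P_0(x_2),
\end{aligned}
\end{equation}
and
\begin{equation}\label{psi}
\psi(z)=FP_0(z)+\frac1{\Theta\,\sg(z)}\det\begin{pmatrix}
P_0(x_1)&P_1(x_1)&G(x_1)\\
P_0(x_2)&P_1(x_2)&G(x_2)\\
P_0(z)&P_1(z)&G(z)\end{pmatrix}.
\end{equation}
Thus $\psi(z)$ is a fourth order linear differential expression in $F$, with coefficients entire in $z$.

\begin{theorem}\label{T2}
The real Pearcey distribution of an interval satisfies the two \underline{linear fifth order} PDE's
\begin{equation}\label{pde}
\frac{\pl\psi(z)}{\pl x_1}\Big|_{z=x_1}=0,\qquad
\frac{\pl\psi(z)}{\pl x_2}\Big|_{z=x_2}=0
\end{equation}
in $(t,x_1,x_2)$. They hold in the sense of distributions on the dense open set $\Theta\ne0$. Their leading terms are multiples of $\pl_j\BB_{-1}^4F$, with coefficients which do not vanish identically.
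\end{theorem}

For several intervals we obtain less explicit information. Note that $F_n$ is monotone in each endpoint, so that pointwise limits in that endpoint exist along subsequences.

\begin{theorem}\label{T3}
Let $m$ be arbitrary. Fix $t$ and all endpoints except $x_j$, and let $F(x_j)$ be a pointwise limit of a subsequence of $F_n$. Then $F$ is analytic outside a discrete set, and there it satisfies an algebraic differential equation whose order is bounded in terms of $m$.
\end{theorem}

\remark The bound $R$ given by the proof is far from optimal. We do not determine boundary conditions which single out $F$ among the solutions of (\ref{pde}).

\medbreak

The mechanism is the following. Conditioned on a gap, the average characteristic polynomial of the real ensemble satisfies all but $2m$ of the $n$ relations defining a Hermitian multiple orthogonal polynomial (section 1). Without a source, this is the known link between skew-orthogonal and orthogonal polynomials \cite{AFNvM,Widom,Pierce}, which Mo \cite{Mo} used for a source of rank one. The new observation is that the number of lost relations does not grow with the rank of the source. The same polynomial satisfies a third order equation (section 2). Comparing the two facts in the Riemann--Hilbert frame of \cite{BK1} (section 3) gives Theorem \ref{T2} in section 5. Theorem \ref{T1} uses several characteristic polynomials at once (section 4). A precedent for linear equations with Painlev\'e coefficients at $\beta\neq2$ is Rumanov's work \cite{Rum} on the soft edge at $\beta=6$.

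\section{Multiple orthogonality in the real ensemble}

The eigenvalues of (\ref{model}) have density proportional to $|\Delta(\lb)|B(\lb)\prod w(\lb_i)$, where $\Delta$ is the Vandermonde determinant,
$$
w(z)=e^{-\dt z^2/4},\qquad B(\lb)=\int_{O(n)}e^{\frac\dt2\Tr(AO\diag(\lb)O^\top)}dO .
$$
The two weights of the Hermitian ensemble are $\vp_\pm(z)=e^{-\dt(z\mp a)^2/2}$. We begin with skew-orthogonality, in a form valid for any number of variables.

\begin{lemma}\label{skew}
Let $W$ be piecewise continuous and rapidly decreasing. Let $h$ be a polynomial of degree $\le N$, and let $H$ be absolutely continuous, with $H'=hW$ and $H(\pm\infty)=0$. Then
$$
\int_\BR H(z)W(z)\int_{\BR^N}|\Delta(\lb)|\prod_1^N(z-\lb_i)W(\lb_i)\,d\lb\,dz=0 .
$$
\end{lemma}

\proof The determinant of the $N+2$ functions $hW,W,zW,\dots,z^NW$ at $N+2$ ordered points vanishes. Expand it along the row $hW$, integrate over the points, and in each term perform first the integration in the argument of $hW$. Calling the other points $\mu_0<\dots<\mu_N$, and setting $\mu_{-1}=-\infty$, $\mu_{N+1}=\infty$, we get
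\begin{align*}
0&=\int\sum_{i=0}^{N+1}(-1)^i\bigl(H(\mu_i)-H(\mu_{i-1})\bigr)\Delta(\mu)\prod W(\mu_l)\,d\mu\\
&=2\int\sum_{i=0}^N(-1)^iH(\mu_i)\Delta(\mu)\prod W(\mu_l)\,d\mu .
\end{align*}
In the $i$th term put $z=\mu_i$ and call the remaining points $\lb$. Then $(-1)^{N-i}\Delta(\mu)=|\Delta(\lb)|\prod(z-\lb_l)$, and the sum over $i$ lets $z$ run over $\BR$.\qed

The proof applies coefficient by coefficient when $W,H,h$ are formal power series in parameters.

\begin{proposition}\label{orth}
Let $\Phi(\lb_1,\dots,\lb_N)$ be obtained by freezing the last $n-N$ variables of $B$, or of a derivative of $B$ in those variables. Let $\omega$ be a polynomial times a step function. Let $\varpi$ be a polynomial such that $\varpi\omega$ is continuous and $\varpi\omega'=\tilde\varpi\omega$ almost everywhere, with $\tilde\varpi$ a polynomial of lower degree than $\varpi$. Then
$$
Q(z)=\int_{\BR^N}|\Delta(\lb)|\,\Phi(\lb)\prod_1^N(z-\lb_i)\,w(\lb_i)\,\omega(\lb_i)\,d\lb
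$$
satisfies
\begin{equation}\label{qo}
\int_\BR Q\,\omega^2\,\varpi f\,\vp_\pm\,dz=0
\end{equation}
for all polynomials $f$ with $\deg(\varpi f)<N-k$.
\end{proposition}

\proof We treat $\vp_+$; the other case is symmetric. Write $B=e^{\frac{\dt a}2\sum\lb_i}\tilde B$, where $\tilde B$ is the integral for the source $A-aI$. The exponential changes $w$ into a multiple of $\vp_+^{1/2}$.

The matrix $A-aI$ has rank $k$. Hence the zonal expansion of $\tilde B$ contains only zonal polynomials $C_\kappa(\lb)$ whose partition has at most $k$ parts \cite[Ch.~7]{Mui}. The Cauchy identity \cite[VI.10]{Mac} reads
\begin{equation}\label{cauchy}
\prod_i\prod_{l=1}^k(1-u_l\lb_i)^{-1/2}=\sum_{\ell(\kappa)\le k}c_\kappa C_\kappa(u)C_\kappa(\lb),\qquad c_\kappa\ne0 .
\end{equation}
So each homogeneous component of $\tilde B$ is a linear combination of Taylor coefficients in $u$ of the left side. Freezing a variable $\lb_i$, with or without differentiation, only multiplies the product over the other variables by a power series in $u$. The sum of the absolute values of the homogeneous components of $\tilde B$, or of a derivative, is at most $Ce^{C|\lb|}$, so we may integrate term by term.

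It therefore suffices to prove (\ref{qo}) for the formal series
$$
Q_u(z)=\int|\Delta(\lb)|\prod_1^N(z-\lb_i)W(\lb_i)\,d\lb,\qquad
W=\vp_+^{1/2}\,\omega\prod_1^k(1-u_lz)^{-1/2}.
$$
Apply Lemma \ref{skew} with
$$
H=\vp_+^{1/2}\,\omega\,\varpi f\prod_1^k(1-u_lz)^{1/2}.
$$
Here $H'=hW$, with $h$ a polynomial in $z$ of degree at most $\deg(\varpi f)+k+1\le N$. The product $HW=\omega^2\varpi f\vp_+$ does not depend on $u$, and (\ref{qo}) follows.\qed

\section{A third order equation for the characteristic polynomial}

Set $c_n=(-a^2)^{-k}(\dt/2\pi)^{1/2}$ and ${\cal G}=(z-M)^{-1}$. For $C=I$ or $C=A$, define the polynomials
$$
\psi(z)=c_n\BE\Bigl[\det(z-M)\prod g(\lb_i)\Bigr],\quad
\psi_C(z)=c_n\BE\Bigl[\det(z-M)\Tr({\cal G}C)\prod g(\lb_i)\Bigr].
$$
Then $\psi=c_nF_nz^n+\cdots$ and $\psi_I=\psi'$.

The derivative $-\pl_j\psi$ is an integral over $n-1$ eigenvalues, the last one being frozen at $\lb_n=x_j$. It contains the factor $z-x_j$, so
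\begin{equation}\label{vanish}
\pl_j\psi(z)\big|_{z=x_j}=0 .
\end{equation}
Let $W_j\psi$ denote the same integral as $-\pl_j\psi$, with $B$ replaced by $2\,\pl B/\pl\lb_n$.

\begin{proposition}\label{ward}
Let $\TT=\sum_j(z-x_j)^{-1}\pl_j$ and $\psi_2=-\dt\psi_A-\dt^{-1}\psi$. Then
\begin{align}
\psi_2&=\psi''-\dt z\psi'-2\TT\psi,\label{w1}\\
\psi_2'-\dt z\psi_2&=z\psi+t\psi'+2\sum_j\frac{W_j\psi}{z-x_j},\label{w2}\\
\sum_jW_j\psi&={\cal H}\psi-\psi_2,\label{w3}
\end{align}
where ${\cal H}=2(1+\dt t)\pl_t+\kappa$, and the scalar $\kappa$ depends on $n$ and $t$ only.
\end{proposition}

\proof On real symmetric matrices, the map $X\mapsto\frac12(UXV+V^\top XU^\top)$ has trace $\frac12(\Tr U\Tr V+\Tr UV^\top)$. Hence the polynomial vector field $\det(z-M)({\cal G}C+C{\cal G})$ has divergence
$$
\det(z-M)\bigl(\Tr{\cal G}\,\Tr{\cal G}C-\Tr{\cal G}^2C\bigr)=\pl_z\bigl(\det(z-M)\Tr{\cal G}C\bigr).
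$$
It moves the eigenvalue $\lb_i$, with unit eigenvector $v_i$, at speed $2\langle v_i,Cv_i\rangle\prod_{l\ne i}(z-\lb_l)$. Given the eigenvalues, the mean of $\langle v_i,Av_i\rangle$ is $\frac2\dt\pl_{\lb_i}\log B$.

Integrate this vector field by parts against (\ref{model}) times $\prod g(\lb_i)$, first for smooth $g$ and then, by approximation, for our step function. For $C=I$ and $C=A$ this gives
\begin{align*}
\psi''-\dt(z\psi'-n\psi-\psi_A)-2\TT\psi&=0,\\
\psi_A'-\dt(z\psi_A-a^2\psi')+\frac2\dt\sum_j\frac{W_j\psi}{z-x_j}&=0 .
\end{align*}
Since $\dt n=\dt^{-1}$ and $\dt^2a^2=\dt^{-1}+t$, these are (\ref{w1}) and (\ref{w2}).

The law of $M-A$ does not depend on $a$, so $a\pl_a$ acts on expectations as the derivative in the direction $A$. Thus
$$
c_n\,a\pl_a(\psi/c_n)=-\psi_A+\dt^{-1}\sum_jW_j\psi .
$$
As $\dt a\pl_a=2(1+\dt t)\pl_t$, this is (\ref{w3}).\qed

For $g=1$ the polynomial $\psi$ is, by Appendix 1, the multiple Hermite polynomial
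\begin{equation}\label{pint}
p(z)=c_n\BE\bigl((z+iy)^2-a^2\bigr)^k=\frac{e^{\dt z^2/2}}{2\pi i}\int_{i\BR}e^{V(\zeta)-\zeta z}d\zeta,
\end{equation}
where $y$ is centered normal with variance $1/\dt$, and
$$
V(\zeta)=\frac{\zeta^2}{2\dt}+k\log\Bigl(1-\frac{\dt\zeta^2}{1+\dt t}\Bigr).
$$
In this case Proposition \ref{ward} gives $\bp'=L\bp$ and ${\cal H}\bp=\tilde L\bp$, with
\begin{equation}\label{L}
L=zL_1+L_0=\begin{pmatrix}0&1&0\\0&\dt z&1\\z&t&\dt z\end{pmatrix},\qquad
\tilde L=\begin{pmatrix}0&0&1\\z&t&\dt z\\1&(1+\dt t)z&t+\dt\end{pmatrix}.
\end{equation}
The first row of $\tilde L$ is (\ref{w3}). The other two follow by applying $\pl_z$ and then $\pl_z-\dt z$.

\section{The Hermitian Riemann--Hilbert problem}

The weights $g^2\vp_\pm$ form an AT system, so all multi-indices are normal. By \cite{VGK,BK1} there is a unique $3\times3$ matrix $Y$, analytic off $\BR$ and with at most logarithmic singularities at the $x_j$, such that
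$$
Y_+=Y_-\bigl(I+g^2\be^\top(0,\vp_+,\vp_-)\bigr),\qquad
Y=\bigl(I+O(z^{-1})\bigr)\diag(z^n,z^{-k},z^{-k}).
$$
It has determinant 1. Its first column consists of the monic multiple orthogonal polynomial of index $(k,k)$ and of nonzero multiples of those of indices $(k-1,k)$ and $(k,k-1)$.

Let $Y^0$ be the solution for $g=1$. There the polynomial of index $(k_1,k_2)$ is $\BE(z+iy-a)^{k_1}(z+iy+a)^{k_2}$. For $g=1$, the polynomials $\psi'$ and $\psi_A$ are nonzero multiples of the sum and of the difference of those of indices $(k-1,k)$ and $(k,k-1)$. Hence $\bp=UY^0\be^\top$ for an invertible matrix $U$, independent of $z$, with first row $c_n\be$.

The Christoffel--Darboux formula of \cite{BK1} is (\ref{K}), with
$$
\bq^\top=\frac{\xi(2-\xi)}{2\pi i}\,(0,\vp_+,\vp_-)(UY^0)^{-1}.
$$
Since $1-g^2=\xi(2-\xi)\chi_E$, the matrix $\Gamma=UY(UY^0)^{-1}$ is analytic off $E$, and $\Gamma_+=\Gamma_-(I-2\pi i\,\bp\bq^\top)$ on $E$. As in \cite{IIKS}, it follows that
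\begin{equation}
\Gamma(z)=I+\int_E\frac{\bP(y)\bq(y)^\top}{z-y}\,dy=I+\sum_{l\ge1}\frac{\Gamma_l}{z^l},\quad
\bP=\Gamma\bp,\quad\bQ^\top=\bq^\top\Gamma^{-1}.
\end{equation}
In particular $\bP$ is the first column of $UY$.

We say that a rational row vector $\rho(z)$ has {\em size} $\le s$ if $\sg^s\rho$ is polynomial and $\rho=O(z^s)$ at infinity.

\begin{lemma}\label{rep}
{\em (i)} If $\rho$ has size $\le s$, $k>(m+1)s$ and $\rho\bP=0$, then $\rho=0$.

{\em (ii)} Let $Q$ be a polynomial of degree $\le n+d$, and $\varpi$ a polynomial whose zeros are among the $x_j$. Suppose that $\int Q\varpi fg^2\vp_\pm=0$ whenever $\deg(\varpi f)<k-d$. Then $Q=\rho\bP$, with $\varpi\rho$ polynomial and $\rho=O(z^d)$. If $d=0$ and $Q=c\,c_nz^n+\cdots$, then $\rho(\infty)=c\,\be$.
\end{lemma}

\proof (i) The first entry of $\rho UY$ vanishes, so the other two have no jump. Multiplied by $\sg^s$ they are entire and $O(z^{(m+1)s-k})$. So they vanish, and $\rho=0$.

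(ii) Let ${\cal C}f(z)=\frac1{2\pi i}\int\frac{f(y)}{y-z}dy$. The row
$$
{\bf y}=\Bigl(Q,\ \varpi^{-1}{\cal C}(\varpi Qg^2\vp_+),\ \varpi^{-1}{\cal C}(\varpi Qg^2\vp_-)\Bigr)
$$
has the same jump as $Y$, and its last two entries are $O(z^{d-k-1})$. Thus $\rho={\bf y}(UY)^{-1}$ is single-valued, and $\varpi\rho$ has removable singularities at the $x_j$. The behavior at infinity is read off from that of $Y$.\qed

The matrix $\Psi=UY\diag(1,\vp_+^{-1},\vp_-^{-1})$ has piecewise constant jumps. Its first column is $\bP$, and $\bQ^\top$ is a constant multiple of $(0,1,1)\Psi^{-1}$. The logarithmic derivatives $(\pl\Psi)\Psi^{-1}$ in $z$, $x_j$ and $t$ are single-valued, hence rational of size $\le1$. For the matrix $\Psi^0$ belonging to $g=1$, (\ref{L}) and Lemma \ref{rep}(i) give $\pl_z\Psi^0=L\Psi^0$ and ${\cal H}\Psi^0=\tilde L\Psi^0$ when $n$ is large.

Near $x_j$, the matrix $\Gamma$ is a holomorphic matrix times $I+(-1)^{j-1}\bp\bq^\top\log(z-x_j)$. Since $\Psi=\Gamma\Psi^0$, we obtain
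\begin{equation}\label{lax}
\pl_z\Psi=\Bigl(L+[\Gamma_1,L_1]+\sum_j\frac{\RR_j}{z-x_j}\Bigr)\Psi,\qquad
\pl_j\Psi=-\frac{\RR_j}{z-x_j}\Psi,
\end{equation}
where $\RR_j=(-1)^{j-1}\bP(x_j)\bQ(x_j)^\top$ and $\RR_j^2=0$.

\begin{lemma}\label{closed}
{\em (i)} The Taylor coefficients of $\bP$ at $x_j$ are polynomials in $\dt$, $t$ and the Hermitian variables.

{\em (ii)} For each $R\ge1$, the Hermitian variables, with $\Gamma_l$ restricted to $l\le R$, satisfy a closed system of differential equations in $x_j$. Its right hand sides are polynomials in these variables and in $\dt,t$.

{\em (iii)} For $Q=\rho\bP$, with $\rho$ of bounded size and $n$ large, write $[Q]=\rho\Gamma$. Then
$$
[Q']=[Q]'+[Q]L,\quad[\pl_jQ]=\pl_j[Q],\quad[{\cal H}Q]=2(1+\dt t)\pl_t[Q]+[Q]\tilde L .
$$
\end{lemma}

\proof (i) The first equation (\ref{lax}) determines the $l$th coefficient recursively, upon inverting $l-\RR_j$. The inverse is $l^{-1}+l^{-2}\RR_j$.

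(ii) The second equation gives $\pl_j\Gamma=-\RR_j\Gamma/(z-x_j)$, which expresses $\pl_j\Gamma_l$ through $\RR_j$, $x_j$ and $\Gamma_1,\dots,\Gamma_{l-1}$. It also gives the derivatives of $\bP(x_i)$ and $\bQ(x_i)$ for $i\ne j$. For $i=j$, add the two equations, which cancels the pole at $x_j$, and set $z=x_j$.

(iii) By Lemma \ref{rep}(i), $[Q]$ is well defined. Differentiate the identity $\rho\Psi=[Q]\Psi^0$. The derivative of the left side is again a rational row vector of bounded size times $\Psi$, and its first entry is the derivative of $Q$.\qed

\begin{lemma}\label{conv}
As $n\to\infty$, the functions $\bP(z)$, $\bQ(z)$ and $\Gamma_l$ converge to their Pearcey counterparts. The convergence is locally uniform, with all derivatives in $z,t,x_j$, and the limits are analytic.
\end{lemma}

\proof The double integral of \cite{BH,TW2} reads, in our units,
$$
K_n(x,y)=\frac{e^{\dt(x^2-y^2)/2}}{(2\pi i)^2}\int_{i\BR}d\zeta\oint d\eta\,\frac{e^{V(\zeta)-\zeta x-V(\eta)+\eta y}}{\zeta-\eta},
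$$
where $\eta$ encircles the two poles of $e^{-V}$. Deform this contour to the rays of arguments $\pm\pi/6$, $\pm5\pi/6$. For bounded complex $t$, both ${\rm Re}\,V$ on $i\BR$ and $-{\rm Re}\,V$ on these rays are at most $C|\zeta|^2-c\min(|\zeta|^4,|\zeta|^2/\dt)$, and $V\to t\zeta^2/2-\zeta^4/4$. By dominated convergence, $p$ and $K_n$ tend to the Pearcey function and kernel, locally uniformly in complex $x,y,t$. The limits of the entries of $\bp$ are linearly independent, so $\bq$ converges too.

It remains to see that $I-K$ is invertible in the limit. Its determinant is at least the Hermitian Pearcey gap probability of an interval $[-s,s]\supset E$. That probability is analytic and monotone in $s$ and equals 1 at $s=0$, so it never vanishes.\qed

\section{Linear equations for the real ensemble with external source}

\noindent{\it Proof of Theorem \ref{T1}:\/} We express $\pl_j^{\,l}F_n$ through a list of functions which does not depend on $l$, and whose length does not depend on $n$. Below, {\em bounded} means bounded in terms of $m$ and $l$. A {\em combination} is a linear combination whose coefficients are polynomials of bounded degree in the $x_i$ and $(x_i-x_j)^{-1}$. Their numerical coefficients may depend on $n,t,\xi$.

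\step1 Let $s_{ir}$ exchange $\lb_i$ and $\lb_r$. The Dunkl operators
$$
D_i=\frac{\pl}{\pl\lb_i}+\frac12\sum_{r\ne i}\frac{1-s_{ir}}{\lb_i-\lb_r}
$$
commute \cite{Dun}. Write $D_I=\prod_{i\in I}D_i$ for a set $I$. One has
\begin{equation}\label{leib}
D_i(h\Phi)=hD_i\Phi+\frac{\pl h}{\pl\lb_i}\Phi+\frac12\sum_{r\ne i}\frac{h-s_{ir}h}{\lb_i-\lb_r}\,s_{ir}\Phi .
\end{equation}
View $B$ as an invariant function of a symmetric matrix, and let $\nabla$ be the matrix gradient. Since $A^2=a^2I$, we have $\nabla^2B=(\dt a/2)^2B\,I$. At a diagonal matrix, second order perturbation theory identifies the diagonal entries of this equation with
$$
D_i^2B=(\dt a/2)^2B,
$$
a form of Muirhead's system \cite{Mui}. Hence the span of the functions $\lb^\mu D_IB$ is stable under each $D_i$, and $D_i$ does not raise the total degree $|\mu|$.

Let $\ell(\Phi)=\int\Phi\,|\Delta|\prod w(\lb_i)g(\lb_i)\,d\lb$, so that $F_n$ is a multiple of $\ell(B)$, with a factor independent of the endpoints. Integration by parts shows that $-\ell\bigl((D_i-\frac\dt2\lb_i)\Phi\bigr)$ is the integral $\ell(\Phi)$ with $g(\lb_i)$ replaced by the measure $g'(\lb_i)$. Let $l_j$ be the Lagrange polynomial equal to 1 at $x_j$ and to 0 at the other endpoints. From $\pl_jg=-l_jg'$ and $\sg g'=0$ we get, for $\Phi$ independent of the endpoints,
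$$
\pl_j\ell(\Phi)=\sum_i\ell\Bigl(\bigl(D_i-\tfrac\dt2\lb_i\bigr)l_j(\lb_i)\Phi\Bigr),\qquad
\ell\Bigl(\bigl(D_i-\tfrac\dt2\lb_i\bigr)\sg(\lb_i)\Phi\Bigr)=0 .
$$
The second identity expresses $\ell(\lb^\mu D_IB)$ through terms of lower total degree whenever some $\mu_i>m$. Therefore $\pl_j^{\,l}F_n$ is a combination of integrals
\begin{equation}\label{terms}
\ell(\lb^\mu D_IB),\qquad\mbox{all }\mu_i\le m,\quad|\mu|\mbox{ and }|I|\mbox{ bounded}.
\end{equation}

\step2 We remove the operators $D_i$. For $S\subset\{1,\dots,m\}$, let $N=n-|S|$ and $\sg_S(z)=\prod_{j\in S}(z-x_j)$. Let $B_S$ be $B$ with $|S|$ variables frozen at the $x_j$, $j\in S$. Set
$$
\ell_S(\Phi)=\prod_{j\in S}w(x_j)\int_{\BR^N}\Phi\,|\Delta(\lb)|\prod_1^Nw(\lb_i)g(\lb_i)|\sg_S(\lb_i)|\,d\lb .
$$
Consider terms $\ell_S(hD_IB_S)$, with Dunkl operators in $N$ variables and $h=\prod h_i(\lb_i)$, such that
\begin{itemize}
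\item for $i\in I$, $h_i$ is a monomial of degree $\le m$;
\item for $i\notin I$, $h_i$ is a monomial of degree $\le m+1$, or $(\lb-x_j)^{-1}$ with $j\in S$;
\item all but boundedly many $h_i$ equal 1.
\end{itemize}
The poles are cancelled by $|\sg_S|$. The terms (\ref{terms}) are of this kind, with $S=\emptyset$.

For $i\in I$ and $\Phi=D_{I\setminus i}B_S$, integration by parts gives
$$
\ell_S(hD_i\Phi)=-\ell_S\Bigl(\Phi\Bigl(D_i-\tfrac\dt2\lb_i+\sum_{j\in S}\frac1{\lb_i-x_j}\Bigr)h\Bigr)+\mbox{boundary terms}.
$$
The boundary terms arise at $\lb_i=x_j$ with $j\notin S$, since the weight vanishes at the other endpoints. We check that every term on the right is a combination of terms of the same kind, with $I\setminus i$ in place of $I$.

The divided difference of $h_i(\lb_i)h_r(\lb_r)$ lowers the larger degree when both factors are monomials. If $h_r=(\lb-x_j)^{-1}$, then $r\notin I$, and the divided difference is a polynomial of degree $\le m$ in each variable, divided by $(\lb_i-x_j)(\lb_r-x_j)$. Partial fractions give allowed factors, and the same holds for the other bulk terms.

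For the boundary terms, note that $D_JB_S$ is symmetric in the variables outside $J$. By induction, its expression through derivatives of $B_S$ involves only the variables in $J$. So the restriction of $D_{I\setminus i}B_S$ to $\lb_i=x_j$ is $D_{I\setminus i}B_{S\cup j}$, and the boundary terms are of the required kind for $S\cup j$.

By induction on $|I|$, $\pl_j^{\,l}F_n$ is a combination of terms $\ell_S(hB_S)$.

\step3 Let $J_S(v)=\ell_S\bigl(B_S\prod_iv(\lb_i)\bigr)$. Up to numerical factors, the terms $\ell_S(hB_S)$ are Taylor coefficients of bounded order, at $b=b'=0$, of
$$
J_S\Bigl(1+\sum_{\nu=1}^{m+1}b_\nu\lb^\nu+\sum_{j\in S}\frac{b'_j}{\lb-x_j}\Bigr).
$$
The function
$$
v_y(\lb)=\prod_{\nu=1}^{m+1}(1-y_\nu\lb)\prod_{j\in S}\Bigl(1+\frac{y'_j}{x_j-\lb}\Bigr)
$$
is a scalar multiple of such an argument, the scalar being 1 at $y=y'=0$. The map from the $y'_j$ and the elementary symmetric functions of the $y_\nu$ to $(b,b')$ has diagonal Jacobian matrix at 0, with entries $\pm1$. Since $J_S$ is homogeneous, our terms are combinations of Taylor coefficients of bounded order of
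\begin{equation}\label{JQ}
J_S(v_y)=\pm\prod_\nu y_\nu^N\cdot Q_S\bigl(y_1^{-1},\dots,y_{m+1}^{-1},(x_j+y'_j)_{j\in S}\bigr).
\end{equation}
Here $d=m+1+|S|$ and
$$
Q_S(z_1,\dots,z_d)=J_S\Bigl(\sg_S(\lb)^{-1}\prod_{r=1}^d(z_r-\lb)\Bigr).
$$

Apply Proposition \ref{orth} to $Q_S$ in the variable $z=z_1$, with
$$
\omega=g\operatorname{sgn}(\sg_S)\prod_{r\ge2}(z_r-z),\qquad\varpi=\sg\prod_{r\ge2}(z_r-z).
$$
It shows that $\Delta(z_1,\dots,z_d)^3Q_S$, which has degree $\le n+3d$ in $z_1$, is orthogonal to $\sg fg^2\vp_\pm$ for $\deg(\sg f)<k-3d$. The same holds in each variable. By Lemma \ref{rep}(ii),
\begin{equation}\label{tensor}
\Delta(z)^3Q_S(z)=\sum_\alpha c_{S,\alpha}\,\phi_{\alpha_1}(z_1)\cdots\phi_{\alpha_d}(z_d),
\end{equation}
where the $\phi$'s run over the functions $z^\nu P_i(z)/\sg(z)$, with $0\le\nu\le m+3d$ and $i=0,1,2$. The coefficients $c_{S,\alpha}$ are functions of the endpoints. Their total number is at most
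$$
R_0=2^m(21m+12)^{2m+1}.
$$

\step4 The Laurent coefficients of the $\phi$'s, of bounded order at $x_j$ or at bounded distance from $z^n$ at infinity, are polynomials of bounded degree in the Hermitian variables. This follows from Lemma \ref{closed}(i) and from $\bP=\Gamma\bp$.

In the variables of (\ref{JQ}), $\Delta(z)$ is $\Delta(y)\prod y_\nu^{1-d}$ times an invertible power series, whose inverse has coefficients polynomial in the $x_i$ and $(x_i-x_j)^{-1}$. Multiplication by $\Delta(y)^3$ has a numerical left inverse on polynomials of each degree. So (\ref{JQ}) and (\ref{tensor}) give
$$
\pl_j^{\,l}F_n=\sum_{S,\alpha}{\cal M}_{l;S,\alpha}\,c_{S,\alpha},
$$
where the ${\cal M}_{l;S,\alpha}$ are polynomials of bounded degree in boundedly many Hermitian variables.

For $l=0,\dots,R_0$ the matrix ${\cal M}$ has more rows than columns. Choose a minor of maximal size which does not vanish identically. Cramer's rule gives a non-trivial relation between the rows, whose coefficients are minors. This is (\ref{ode}).\qed

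\remark The minor may be chosen along any given line parallel to the $x_j$-axis. Thus (\ref{ode}) can be taken non-trivial on that line.

\section{PDE's for the real Pearcey distribution}

\noindent{\it Proof of Theorem \ref{T2}:\/} Here $m=2$. Until the last step, all objects refer to finite $n$.

\step1 Proposition \ref{orth}, with $N=n$, $\omega=g$, $\varpi=\sg$, and Lemma \ref{rep}(ii) give
$$
\psi=\rho\bP,\qquad\sg\rho\mbox{ polynomial},\qquad\rho(\infty)=F_n\be .
$$
Define $\alpha_l,\beta_l,\gamma_l$ by the Laurent expansion
\begin{equation}\label{r}
\br:=[\psi]=\rho\Gamma=F_n\be+\sum_{l\ge1}(\alpha_l,\beta_l,\gamma_l)z^{-l},
\end{equation}
and let $f=(f_0,\dots,f_4)=(F_n,\gamma_1,\beta_1,\alpha_1,\gamma_2)$.

Write $\rho=F_n\be+\bigl(z\bv+(b_0,b_1,b)\bigr)/\sg(z)$. Comparing coefficients in (\ref{r}) shows that $\bv$ and $b$ are given by (\ref{vb}). If $\Theta\ne0$, then $b_0$ and $b_1$ are determined by the absence of poles of $\psi$ at $x_1,x_2$, and $\psi$ is given by (\ref{psi}). We write that formula as
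\begin{equation}\label{basis}
\psi(z)=\sum_{i=0}^4f_i\,\Phi_i(z).
\end{equation}

For the Pearcey variables, $\Theta/(x_2-x_1)\to p(0)p''(0)\ne0$ as $x_1,x_2\to0$. By analyticity, $\{\Theta\ne0\}$ is dense. Let $\Omega$ be a relatively compact open subset of it. By Lemma \ref{conv}, the $\Phi_i$ converge on $\Omega$ with all derivatives. Likewise:
\begin{equation}\label{five}
\begin{array}{l}\mbox{each Laurent coefficient of $\br$ is a linear form in $f$,}\\
\mbox{whose coefficients converge on $\Omega$ with all derivatives.}\end{array}
\end{equation}

\step2 The polynomial $W_j\psi/(z-x_j)$ is of the form considered in Proposition \ref{orth}, with $N=n-1$, $\omega=g|z-x_j|$ and $\varpi=\sg$. Hence $W_j\psi$ satisfies the hypothesis of Lemma \ref{rep}(ii), with $d=0$ and with $(z-x_j)\sg$ as the polynomial $\varpi$ there. So $[W_j\psi]=(*,0,0)+O(z^{-1})$, and
$$
\sum_j\frac{[W_j\psi]}{z-x_j}=\frac1z\sum_j[W_j\psi]+\frac{(*,0,0)}{z^2}+O(z^{-3}).
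$$
Now apply Lemma \ref{closed}(iii) to Proposition \ref{ward}. With $\DD\br=\br'+\br L$ and $\hat\br=(\DD-\dt z)\DD\br-2\TT\br$, we find
\begin{multline}\label{master}
(\DD-\dt z)\hat\br-t\DD\br-z\br-\frac2z\Bigl(2(1+\dt t)\pl_t\br+\br\tilde L-\hat\br\Bigr)\\
=\frac{(*,0,0)}{z^2}+O(z^{-3}).
\end{multline}
The unknown functions $W_j\psi$ have disappeared from the left side, which is polynomial in $\dt$. Four coefficients of (\ref{master}), computed in Appendix 2, read
\begin{equation}\label{rec}
\begin{aligned}
\gamma_1&\equiv-2\BB_{-1}F_n,\\
\beta_1&\equiv-\BB_{-1}\gamma_1-2\pl_tF_n,\\
3\alpha_1&\equiv-2t\gamma_1-2\BB_{-1}\beta_1-4\pl_t\gamma_1,\\
2\gamma_2&\equiv-t\beta_1-\BB_{-1}\alpha_1-\BB_0F_n-t\BB_{-1}\gamma_1-2\pl_t\beta_1 .
\end{aligned}
\end{equation}
Here $\equiv$ means equality up to $\dt$ times a linear differential expression in finitely many Laurent coefficients of $\br$, with coefficients polynomial in $\dt,t,x_1,x_2$.

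Solving this triangular system and using (\ref{five}), we get
\begin{equation}\label{boot}
f={\cal L}F_n+\dt\,{\cal L}_nf\qquad\mbox{on }\Omega .
\end{equation}
Here ${\cal L}F$ is the vector formed by $F$ and the four expressions (\ref{f}). The ${\cal L}_n$ are matrix differential operators of fixed order, whose coefficients are bounded with all derivatives, uniformly in $n$.

\step3 To control the last term of (\ref{boot}) we need only a crude bound on $f$.

The limits of $\Phi_0,\dots,\Phi_4$ are linearly independent functions of $z$. Indeed, a combination $\sum f_i\Phi_i$ equals $r_0p+r_1p'+r_2p''$, where $r_0,r_1,r_2$ are holomorphic at infinity and the $f_i$ are among their Laurent coefficients. By Laplace's method, $p^{(l)}(iy)/p(iy)\sim(-i)^ly^{l/3}$ as $y\to+\infty$. After division by $p$, the three terms therefore behave like powers of $y$ with exponents distinct modulo 1. Their sum vanishes only if $r_0=r_1=r_2=0$.

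By compactness and (\ref{basis}), $|f|\le C\max_{0\le z\le1}|\psi(z)|$ on $\Omega$ for large $n$. The Cauchy--Schwarz inequality and Lemma \ref{moment} then give $|f|\le C\dt^{-s}$ for some integer $s\ge0$.

\step4 Suppose $\dt^sf$ is bounded in the space of distributions on $\Omega$, with $s\ge1$. Then so is $\dt^s{\cal L}_nf$. Since $0\le F_n\le1$, (\ref{boot}) shows that $\dt^{s-1}f$ is bounded. By iteration $f$ is bounded, and then (\ref{boot}) gives $f-{\cal L}F_n\to0$. Thus $f\to{\cal L}F$ along the subsequence defining $F$.

By (\ref{vanish}) and (\ref{basis}),
$$
\sum_{i=0}^4\Bigl(\Phi_i(x_j)\,\pl_jf_i+\pl_j\Phi_i(z)\big|_{z=x_j}\,f_i\Bigr)=0 .
$$
Letting $n\to\infty$ yields (\ref{pde}).

The only fifth order term is $\frac23\Phi_4(x_j)\pl_j\BB_{-1}^4F$, where
$$
\Phi_4(z)=\frac{\det\bigl(\bP(x_1),\bP(x_2),\bP(z)\bigr)}{\Theta\,\sg(z)} .
$$
As $x_1,x_2,z\to0$, this tends to $\bigl(p(0)p^{(4)}(0)-p''(0)^2\bigr)/\bigl(2p(0)\bigr)$. That number is positive, by the Cauchy--Schwarz inequality applied to the integral defining $p$.\qed

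\remark The method can be checked against a known formula. Carried out formally with a single weight at the soft edge, for the gap $(x,\infty)$, it turns (\ref{pde}) into
$$
u(F'-rF)+rh'-\tfrac12(u^2+r^2)h=0,\qquad h=\frac{2F'-rF}u,
$$
where $u$ is the Hastings--McLeod solution of Painlev\'e II and $r=\int_x^\infty u^2$. The Tracy--Widom law of the orthogonal ensemble \cite{TW1} has $2F'=(r+u)F$. So $h=F$, and the equation is satisfied.

\medskip\noindent{\it Proof of Theorem \ref{T3}:\/} We pass to the limit in (\ref{ode}), taken non-trivial on the given line. The difficulty is that the coefficients might all tend to zero. We use chains of ideals, as in \cite{NY}.

Let $\Pi$ be the polynomial of degree $R$ in the Hermitian variables of Theorem \ref{T1} whose coefficients are indeterminates. Let ${\cal X}$ be the polynomial vector field of Lemma \ref{closed}(ii), acting trivially on $\dt$, $t$ and these indeterminates. The ideals $(\Pi,{\cal X}\Pi,\dots,{\cal X}^i\Pi)$ stabilize, by Hilbert's basis theorem. So
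$$
{\cal X}^s\Pi=\sum_{i<s}h_i\,{\cal X}^i\Pi
$$
for some $s$ and some polynomials $h_i$, which do not depend on $n$.

Scale (\ref{ode}) so that the numerical coefficients of the $C_l$ are bounded by 1, and pass to a subsequence along which they converge. Each function $C_l(x_j)$ then solves a monic linear differential equation of order $s$. By Lemma \ref{conv}, the coefficients of that equation converge, with all derivatives, to polynomials in the Pearcey variables.

Now multiply all the $C_l$ by one constant, so that the largest of their derivatives of order $<s$ at a base point has modulus 1. The linear equations are unaffected. Along a further subsequence the $C_l$ converge, locally uniformly with all derivatives, to solutions $C_l^\infty$ of the limiting equations. These are analytic and not all zero. Hence
$$
\sum_{l=0}^RC_l^\infty\,\pl_j^{\,l}F=0
$$
in the sense of distributions.

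Away from the zeros of the leading coefficient, $F$ agrees almost everywhere with an analytic function, and hence everywhere, being monotone. On such an interval, consider the field generated by the Pearcey variables, the derivatives of order $<s$ of the $C_l^\infty$, and the derivatives of order $<R$ of $F$. It is closed under $\pl_j$, and its transcendence degree is bounded in terms of $m$. So boundedly many derivatives of $F$ are algebraically dependent.\qed

\section{Appendix 1}

We prove the first formula in (\ref{pint}) and the bound used in section 5. The two identities below are special cases of the duality in \cite{Des}.

\begin{lemma}\label{moment}
For $t$ bounded and $n$ large, $c_n^2\,\BE\det(z-M)^2\le\dt^{-C}$ for $0\le z\le1$.
\end{lemma}

\proof Let $s$ be the variance of the off-diagonal entries of $M$; eventually $s=1/\dt$. For a matrix $X$ from the orthogonal ensemble with $s=1$, and symmetric ${\cal G},{\cal G}'$,
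$$
\BE\Tr({\cal G}X)\Tr({\cal G}'X)=2\Tr{\cal G}{\cal G}',\qquad
\BE\Tr({\cal G}X{\cal G}X)=(\Tr{\cal G})^2+\Tr{\cal G}^2 .
$$
It follows that $\pl_s\BE\det(z-M)=-\frac12\pl_z^2\,\BE\det(z-M)$, which gives the first formula in (\ref{pint}). The second follows by setting $\zeta=\dt(z+iy)$ and shifting the contour.

In the same way, $\Lambda=\BE\det(z_1-M)\det(z_2-M)$ satisfies
$$
\pl_s\Lambda=-\frac12\Bigl(\pl_{z_1}^2+\pl_{z_2}^2+4\,\frac{\pl_{z_1}-\pl_{z_2}}{z_1-z_2}\Bigr)\Lambda .
$$
In the coordinates $(z_1\pm z_2)/\sqrt2$, the operator in brackets is the Laplacian of $\BR\times\BR^5$, acting on polynomials radial in the second factor. Therefore
$$
\BE\det(z-M)^2=\BE\prod_{l=1,2}\bigl((z+iy_l)^2-a^2\bigr)^k,
$$
where $(y_1,y_2)$ has density proportional to $(y_1-y_2)^4e^{-\dt(y_1^2+y_2^2)/2}$. For real $z$,
$$
\Bigl|1-\frac{(z+iy)^2}{a^2}\Bigr|^ke^{-\dt y^2/2}\le e^{kz^2/a^2}e^{V(i\dt y)}\le Ce^{-\dt^2y^2},
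$$
by the estimate in the proof of Lemma \ref{conv}. The lemma follows.\qed

\section{Appendix 2}

We compute the part of (\ref{master}) which does not contain $\dt$. Let $\dt=0$ and $\br=(\alpha,\beta,\gamma)$, with expansion (\ref{r}), and write $F$ for $F_n$. Then
\begin{align*}
\DD\br&=(\alpha'+z\gamma,\ \ \beta'+\alpha+t\gamma,\ \ \gamma'+\beta),\\
\DD^2\br-\br\tilde L&=(\alpha''+2z\gamma',\ \ \beta''+2\alpha'+2t\gamma',\ \ \gamma''+2\beta').
\end{align*}
The left side of (\ref{master}) is
$$
(\DD^3-t\DD-z)\br-2\DD\TT\br-\frac2z\bigl(2\pl_t\br+\br\tilde L-\hat\br\bigr).
$$
The three components of $(\DD^3-t\DD-z)\br$ are
\begin{align*}
\alpha'''+3\gamma'+3z\gamma''+\beta+3z\beta'-t\alpha'&=-\frac{2\beta_1}z+O(z^{-2}),\\
\beta'''+3\alpha''+3t\gamma''+2\gamma+3z\gamma'+2t\beta'&=-\frac{\gamma_1}z-\frac{4\gamma_2+2t\beta_1}{z^2}+O(z^{-3}),\\
\gamma'''+3\beta''+3\alpha'+2t\gamma'&=-\frac{3\alpha_1+2t\gamma_1}{z^2}+O(z^{-3}).
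\end{align*}
Since $\TT=z^{-1}\BB_{-1}+z^{-2}\BB_0+\cdots$, we have, with the same three error terms,
\begin{gather*}
\DD\TT\br=\Bigl(\frac{\BB_{-1}\gamma_1}z,\ \ \frac{\BB_{-1}F}z+\frac{\BB_{-1}\alpha_1+\BB_0F+t\BB_{-1}\gamma_1}{z^2},\ \ \frac{\BB_{-1}\beta_1}{z^2}\Bigr),\\
\frac1z\bigl(2\pl_t\br+\br\tilde L-\hat\br\bigr)=\Bigl(\frac{2\pl_tF}z,\ \ \frac{2\pl_t\beta_1}{z^2},\ \ \frac{2\pl_t\gamma_1}{z^2}\Bigr).
\end{gather*}
The relations (\ref{rec}) are, in order, the coefficients of $z^{-1}$ in the second and first components of (\ref{master}), and of $z^{-2}$ in the third and second.

\begin{thebibliography}{99}

\bibitem{AFNvM} M. Adler, P. J. Forrester, T. Nagao and P. van Moerbeke: {\em Classical skew orthogonal polynomials and random matrices}, J. Stat. Phys. {\bf 99} (2000).

\bibitem{AvM1} M. Adler and P. van Moerbeke: {\em Hermitian, symmetric and symplectic random ensembles: PDEs for the distribution of the spectrum}, Ann. of Math. {\bf 153} (2001).

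\bibitem{AvM2} M. Adler and P. van Moerbeke: {\em PDE's for the Gaussian ensemble with external source and the Pearcey distribution}, Comm. Pure Appl. Math. {\bf 60} (2007), arXiv:math/0509047.

\bibitem{BK1} P. M. Bleher and A. B. J. Kuijlaars: {\em Random matrices with external source and multiple orthogonal polynomials}, Int. Math. Res. Not. (2004), arXiv:math-ph/0307055.

\bibitem{BK2} P. M. Bleher and A. B. J. Kuijlaars: {\em Large $n$ limit of Gaussian random matrices with external source, part III: double scaling limit}, Comm. Math. Phys. {\bf 270} (2007).

\bibitem{BV} A. Bloemendal and B. Vir\'ag: {\em Limits of spiked random matrices II}, Ann. Probab. {\bf 44} (2016).

\bibitem{BH} E. Br\'ezin and S. Hikami: {\em Universal singularity at the closure of a gap in a random matrix theory}, Phys. Rev. E {\bf 57} (1998).

\bibitem{CEKS} G. Cipolloni, L. Erd\H os, T. Kr\"uger and D. Schr\"oder: {\em Cusp universality for random matrices II: the real symmetric case}, Pure Appl. Anal. {\bf 1} (2019), arXiv:1811.04055.

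\bibitem{Des} P. Desrosiers: {\em Duality in random matrix ensembles for all $\beta$}, Nuclear Phys. B {\bf 817} (2009).

\bibitem{Dun} C. F. Dunkl: {\em Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. {\bf 311} (1989).

\bibitem{IIKS} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov: {\em Differential equations for quantum correlation functions}, Int. J. Mod. Phys. B {\bf 4} (1990).

\bibitem{Mac} I. G. Macdonald: {\em Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mo} M. Y. Mo: {\em Rank 1 real Wishart spiked model}, Comm. Pure Appl. Math. {\bf 65} (2012), arXiv:1101.5144.

\bibitem{Mui} R. J. Muirhead: {\em Aspects of multivariate statistical theory}, Wiley, 1982.

\bibitem{NY} D. Novikov and S. Yakovenko: {\em Trajectories of polynomial vector fields and ascending chains of polynomial ideals}, Ann. Inst. Fourier {\bf 49} (1999).

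\bibitem{Pierce} V. U. Pierce: {\em A Riemann--Hilbert problem for skew-orthogonal polynomials}, J. Comput. Appl. Math. {\bf 215} (2008), arXiv:math/0610592.

\bibitem{Rum} I. Rumanov: {\em Painlev\'e representation of Tracy--Widom$_\beta$ distribution for $\beta=6$}, Comm. Math. Phys. {\bf 342} (2016).

\bibitem{TW1} C. A. Tracy and H. Widom: {\em On orthogonal and symplectic matrix ensembles}, Comm. Math. Phys. {\bf 177} (1996).

\bibitem{TW2} C. A. Tracy and H. Widom: {\em The Pearcey process}, Comm. Math. Phys. {\bf 263} (2006), arXiv:math/0412005.

\bibitem{VGK} W. Van Assche, J. S. Geronimo and A. B. J. Kuijlaars: {\em Riemann--Hilbert problems for multiple orthogonal polynomials}, in: Special Functions 2000, Kluwer, 2001.

\bibitem{Wang} D. Wang: {\em The largest eigenvalue of real symmetric, Hermitian and Hermitian self-dual random matrix models with rank one external source, part I}, J. Stat. Phys. {\bf 146} (2012), arXiv:1012.4144.

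\bibitem{Widom} H. Widom: {\em On the relation between orthogonal, symplectic and unitary matrix ensembles}, J. Stat. Phys. {\bf 94} (1999).

\end{thebibliography}

\end{document}
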